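\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\name}{\textsc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\eM}{\mathbf{M}}
\newcommand{\Ell}[1]{\mathbf{L}^{#1}}
\newcommand{\strip}[1]{St_{#1}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Transference by a Geometric Series]{Transference for Unbounded Groups
by a Geometric Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U$ be a $C_0$-group on a Banach space $X$, and let $\omega$ exceed its
group type. Haase's transference principle bounds $\int U(s)\,\mu(ds)$ in terms
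of the norm of convolution with $\cosh(\omega s)\mu(ds)$ on $\Ell{p}(\R;X)$.
We prove it in a few lines, in full generality and with an explicit constant.
The Fourier-analytic factorisation of $1/\cosh$ behind the original proof is
not needed: the addition formula for $\cosh$ and a geometric series suffice.
The passage to the bounded $H^\infty_1$-calculus on UMD spaces is included.
\end{abstract}

\maketitle

\section{Introduction}\label{s.intro}

The method of transference goes back to \name{Calder\'on} \cite{Cal68} and to
\name{Coifman} and \name{Weiss} \cite{CoiWei}. It was carried over to arbitrary
Banach spaces by \name{Berkson}, \name{Gillespie} and \name{Muhly}
\cite{BerGilMuh89}. For a $C_0$-group $U$ on a Banach space $X$, it compares
the operator
\[ T_\mu x := \int_\R U(s)x\,\mu(ds) \qquad (x\in X)
\]
with the operator $L_\mu$ of convolution with $\mu$ on $\Ell{p}(\R;X)$. The
starting point is the identity
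\begin{equation}\label{int.e.cal}
 T_\mu x = U(t)\,\big(\mu \ast U(-\,\cdot)x\big)(t) \qquad (t\in\R).
\end{equation}
If $\norm{U(s)}\le M$ for all $s$, then truncating the orbit and averaging in
$t$ leads to $\norm{T_\mu}\le M^2\norm{L_\mu}$. \name{Blower} \cite{Blo00} and
\name{Haase} \cite{Haa07} obtained local versions of this estimate for
unbounded groups.

A global result is due to \name{Haase} \cite[Theorem 3.2]{Haa09}: if
$0\le\omega_0<\omega$ and $\norm{U(s)}\le M\cosh(\omega_0 s)$, then
\begin{equation}\label{int.e.haa}
 \norm{T_\mu} \le C(p,\omega_0,\omega)\, M^2 \norm{L_{\mu_\omega}},
 \qquad\text{where}\quad \mu_\omega(ds) := \cosh(\omega s)\,\mu(ds).
\end{equation}
It follows that group generators on UMD spaces have a bounded
$H^\infty_1$-calculus on strips; see \cite{HaaKun26} for a recent application.

The proof in \cite{Haa09} damps the orbit with a second weight
$1/\cosh(\alpha\,\cdot)$, $\alpha>\omega$, convolves with $\mu_\omega$, and
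integrates the result against $\varphi\, U$. The scalar function $\varphi$ has
to decay at a prescribed exponential rate and to solve the convolution equation
\begin{equation}\label{int.e.fac}
 \varphi \ast \frac{1}{\cosh(\alpha\,\cdot)} = \frac{1}{\cosh(\omega\,\cdot)}.
\end{equation}
Finding $\varphi$ is the main step. It uses the Fourier transform of $1/\cosh$
and then a tabulated formula for the inverse transform of a quotient of two
hyperbolic cosines. The later treatments known to us, by \name{Haase}
\cite[Section 3.1]{Haa11}, \name{Haase} and \name{Rozendaal}
\cite[Section 3.1]{HaaRoz16} and \name{Rozendaal} \cite{Roz15}, all rely on this
factorisation.

In this note we prove \eqref{int.e.haa} without a second weight, a test
function or a Fourier transform. The addition formula for $\cosh$ yields an
exact weighted counterpart of \eqref{int.e.cal}, namely \eqref{tra.e.id} below,
and \eqref{int.e.haa} follows on taking norms over a short interval.

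\smallskip

Section \ref{s.fc} recalls the functional calculus on strips. It serves only
the application, so the reader may go directly to Section \ref{s.trans}, which
opens with the proof of the transference principle (Theorem \ref{tra.t.main}).
We then deduce the functional calculus theorem (Theorem \ref{tra.t.fc}). That
deduction follows \cite{Haa09} and is written out for completeness. No result
of \cite{Haa09} is assumed.

\bigskip

\noindent
{\em Notation}\\
We write $\Lin(X)$ for the bounded operators on the complex Banach space $X$,
and $\DD(A)$ and $R(z,A)=(z-A)^{-1}$ for the domain and the resolvent of an
operator $A$. For $\omega>0$ let
$\strip{\omega} := \{z\in\C : \abs{\im z}<\omega\}$, and let $\eM_\omega(\R)$
consist of the complex Borel measures $\mu$ with
$\int_\R e^{\omega\abs{s}}\abs{\mu}(ds)<\infty$. For such $\mu$ the measure
$\mu_\omega$ in \eqref{int.e.haa} is finite, and we put
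\[ \widehat{\mu}(z) := \int_\R e^{-isz}\,\mu(ds) \qquad (\abs{\im z}\le\omega).
\]
A finite measure $\nu$ acts on $\Ell{p}(\R;X)$ by
$(L_\nu u)(t) := \int_\R u(t-s)\,\nu(ds)$. The norm of $\Ell{p}(\R;X)$ is
written $\norm{\cdot}_p$. The group type $\theta(U)$ is the infimum of the
numbers $\omega\ge0$ for which $e^{-\omega\abs{s}}\norm{U(s)}$ is bounded
on $\R$.

\section{Functional Calculus Background}\label{s.fc}

The following definitions are standard, see \cite[Chapters 1 and 4]{HaaFC}.
Suppose that $U$ has generator $-iA$, and fix $\theta(U)<\omega<\theta$. Let
$H^\infty(\strip{\theta})$ be the algebra of bounded holomorphic functions on
$\strip{\theta}$, and let $\calE(\theta)$ consist of those among them that are
$O(\abs{z}^{-2})$ at infinity. One sets
\begin{equation}\label{fc.e.cau}
 f(A) := \frac{1}{2\pi i}\Big(\int_{\R-i\omega} - \int_{\R+i\omega}\Big)
 f(z)R(z,A)\,dz \qquad (f\in\calE(\theta)),
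\end{equation}
and then, with $\abs{\im\lambda}>\theta$,
\begin{equation}\label{fc.e.reg}
 f(A) := (\lambda-A)^2\,\Big(\frac{f(z)}{(\lambda-z)^2}\Big)(A)
 \qquad (f\in H^\infty(\strip{\theta})).
\end{equation}
This closed operator depends neither on $\omega$ nor on $\lambda$, and its
domain contains the dense subspace $\DD(A^2)$. We shall use the functions
\[ e_n(z) := \Big(\frac{in}{in-z}\Big)^2 \qquad (n\ge2\theta)
\]
and two well-known facts, cf.~\cite[Section 2]{Haa09}.

\begin{lemma}\label{fc.l.basic}
Let $U$, $A$, $\omega$ and $\theta$ be as above.
\begin{itemize}
\item[\upshape a)] For $f\in\calE(\theta)$ there is $\mu\in\eM_\omega(\R)$ with
$f(A)=T_\mu$ and $\widehat{\mu}(z)=f(z)$ for $\abs{\im z}\le\omega$.
\item[\upshape b)] If $f\in H^\infty(\strip{\theta})$ and
$\norm{(e_nf)(A)}\le K$ for all $n\ge2\theta$, then $f(A)\in\Lin(X)$ and
$\norm{f(A)}\le K$.
\end{itemize}
\end{lemma}

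\begin{proof}
a) By Cauchy's theorem,
\[ g(s) := \frac{1}{2\pi}\int_{\R+iy} e^{isz}f(z)\,dz
\]
does not depend on $y\in(-\theta,\theta)$. So $e^{sy}g(s)$ is the inverse
Fourier transform of the integrable function $f(\cdot+iy)$, and is therefore
bounded. Taking $\omega<\abs{y}<\theta$ shows that $\mu(ds):=g(s)\,ds$ lies in
$\eM_\omega(\R)$. Fourier inversion gives $\widehat{\mu}(t+iy)=f(t+iy)$ for
$\abs{y}\le\omega$. Now insert
\[ R(z,A)x =
\begin{cases}
 -i\int_0^\infty e^{isz}U(s)x\,ds, & \im z=\omega,\\[2pt]
 \phantom{-}i\int_{-\infty}^0 e^{isz}U(s)x\,ds, & \im z=-\omega,
\end{cases}
\]
into \eqref{fc.e.cau}. Fubini's theorem yields $f(A)x=\int_\R g(s)U(s)x\,ds$.

b) Since $-iA$ is a generator, $inR(in,A)=n(n+iA)^{-1}\to I$ strongly. Hence
\eqref{fc.e.reg} with $\lambda=in$ gives
\[ (e_nf)(A)x = \big(inR(in,A)\big)^2 f(A)x \longrightarrow f(A)x
\qquad (x\in\DD(A^2)).
\]
So $\norm{f(A)x}\le K\norm{x}$ on a dense subspace. As $f(A)$ is closed, the
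claim follows.
\end{proof}

\section{The Transference Principle}\label{s.trans}

We come to the main result. Its proof uses nothing from the previous section.

\begin{thm}{\bf (Transference Principle, Haase \cite{Haa09})}%
\label{tra.t.main}\\
For $0\le\omega_0<\omega$ and $1\le p<\infty$ put
\[ C := 2\,(2\omega)^{1/p}
 \norm{\frac{\cosh(\omega_0\,\cdot)}{\cosh(\omega\,\cdot)}}_{\Ell{p}(\R)}
 <\infty.
\]
Then every $C_0$-group $U$ on a Banach space $X$ with
$\norm{U(s)}\le M\cosh(\omega_0 s)$, $s\in\R$, satisfies
\[ \norm{T_\mu x} \le C M^2
 \norm{L_{\mu_\omega}}_{\Lin(\Ell{p}(\R;X))}\norm{x}
 \qquad (\mu\in\eM_\omega(\R),\ x\in X).
\]
\end{thm}

\begin{proof}
Put $\tau(t):=\tanh(\omega t)$ and $u(t):=U(-t)x/\cosh(\omega t)$. The function
$u$ is bounded, continuous and in $\Ell{p}(\R;X)$. The addition formula, applied
to $s=t-(t-s)$, reads
\[ \cosh(\omega s)
 = \cosh(\omega t)\,\cosh(\omega(t-s))\,\big(1-\tau(t)\tau(t-s)\big).
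\]
Together with $U(s)=U(t)U(s-t)$ it gives, for all $s,t\in\R$,
\[ \frac{U(s)x}{\cosh(\omega s)}
 = \frac{U(t)}{\cosh(\omega t)}\,\frac{u(t-s)}{1-\tau(t)\tau(t-s)}
 = \frac{U(t)}{\cosh(\omega t)}\sum_{n=0}^\infty \tau(t)^n\,(\tau^n u)(t-s).
\]
For fixed $t$ the series converges uniformly in $s$, because $\abs{\tau(t)}<1$
and $\norm{\tau^n u}_\infty\le\norm{u}_\infty$. Integrating against the finite
measure $\mu_\omega(ds)$, we obtain
\begin{equation}\label{tra.e.id}
 T_\mu x = \frac{U(t)}{\cosh(\omega t)}\sum_{n=0}^\infty
 \tau(t)^n\,\big[L_{\mu_\omega}(\tau^n u)\big](t) \qquad (t\in\R).
\end{equation}
The operator in front of the sum has norm at most $M$, and
$0\le\tau(t)\le\omega t\le 1/2$ on $J:=[0,1/(2\omega)]$. Taking norms in
$\Ell{p}(J;X)$ therefore yields
\[ (2\omega)^{-1/p}\norm{T_\mu x}
 \le M\sum_{n=0}^\infty 2^{-n}\norm{L_{\mu_\omega}}\norm{\tau^n u}_p
 \le 2M\norm{L_{\mu_\omega}}\norm{u}_p.
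\]
Since $\norm{u(t)}\le M\norm{x}\cosh(\omega_0t)/\cosh(\omega t)$, this is the
assertion.
\end{proof}

\begin{rem}
The strict inequality $\omega_0<\omega$ is used only to make $\norm{u}_p$
finite. From
$\cosh(\omega_0t)/\cosh(\omega t)\le 2e^{-(\omega-\omega_0)\abs{t}}$ one finds
\[ C \le 4\Big(\frac{4\omega}{p\,(\omega-\omega_0)}\Big)^{1/p}
 \le 16\Big(\frac{\omega}{\omega-\omega_0}\Big)^{1/p}.
\]
\end{rem}

\begin{rem}
Averaging a pointwise identity over a fixed interval is the device of the local
principle \cite[Theorem 3.1]{Haa07}, and damping the orbit by a hyperbolic
cosine comes from \cite{Haa09}. The expansion \eqref{tra.e.id} is what allows us
to combine the two. In the language of \cite[Section 2]{Haa11}, its mean over
$J$ replaces the single convolution \eqref{int.e.fac} by a series of
convolutions, whose terms are read off without solving any equation. Series of
convolutions are familiar from the Fig\`a-Talamanca--Herz algebras
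\cite{Her71}.
\end{rem}

To apply Theorem \ref{tra.t.main} one needs a bound for $L_{\mu_\omega}$. On UMD
spaces, that is, spaces $X$ for which the Hilbert transform is bounded on
$\Ell{2}(\R;X)$, it comes from the vector-valued Mikhlin theorem of
\name{Bourgain}, \name{McConnell} and \name{Zimmermann}. We quote the following
special case.

\begin{lemma}{\bf (Mikhlin Theorem \cite{Zim89})}\label{tra.l.mik}\\
For each UMD space $X$ there is a constant $K_X$ such that
\[ \norm{L_\nu}_{\Lin(\Ell{2}(\R;X))} \le
 K_X\Big(\sup_{t\in\R}\abs{m(t)} + \sup_{t\in\R}\abs{t\,m'(t)}\Big)
\]
whenever $\nu$ is a finite measure whose Fourier transform $m$ is continuously
differentiable.
\end{lemma}

Let $H^\infty_1(\strip{\theta})$ be the algebra of holomorphic functions on
$\strip{\theta}$ for which the submultiplicative norm
$\norm{f}_{H^\infty_1} := \norm{f}_\infty + \norm{zf'(z)}_\infty$ is finite.
Part a) of the next theorem is \cite[Theorem 3.6]{Haa09}, and part b) is due to
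\name{Boyadzhiev} and \name{de Laubenfels} \cite{BoydeL94}.

\begin{thm}{\bf (Functional Calculus)}\label{tra.t.fc}\\
Suppose that $U$ is a $C_0$-group on $X$ with generator $-iA$, and that
$\theta>\theta(U)$.
\begin{itemize}
\item[\upshape a)] If $X$ is a UMD space, there is $c>0$ such that
$f(A+r)\in\Lin(X)$ and
\[ \norm{f(A+r)}\le c\norm{f}_{H^\infty_1}
 \qquad (f\in H^\infty_1(\strip{\theta}),\ r\in\R).
\]
\item[\upshape b)] If $X$ is a Hilbert space, the same holds with $H^\infty$ in
place of $H^\infty_1$.
\end{itemize}
\end{thm}

\begin{proof}
Choose $\theta(U)<\omega_0<\omega<\theta$ and $M$ with
$\norm{U(s)}\le M\cosh(\omega_0s)$. Let $C$ be the constant of Theorem
\ref{tra.t.main} for $p=2$. The group $e^{-irs}U(s)$ generated by $-i(A+r)$
obeys the same bound, so it suffices to treat $r=0$ with a constant depending
only on $C$, $M$ and $X$.

a) For $f\in\calE(\theta)\cap H^\infty_1(\strip{\theta})$ take $\mu$ as in Lemma
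\ref{fc.l.basic} a). The Fourier transform of $\mu_\omega$ is
\[ m(t) = \tfrac12\big(f(t+i\omega)+f(t-i\omega)\big).
\]
Since $\abs{t}\le\abs{t\pm i\omega}$, Theorem \ref{tra.t.main} and Lemma
\ref{tra.l.mik} give
\begin{equation}\label{tra.e.est}
 \norm{f(A)} = \norm{T_\mu} \le CM^2K_X\norm{f}_{H^\infty_1}.
\end{equation}
On $\strip{\theta}$ we have $\abs{in-z}\ge n/2$ for $n\ge 2\theta$, whence
$\abs{e_n}\le4$ and $\abs{ze_n'}=2\abs{e_n}\abs{z/(in-z)}\le24$. For general
$f\in H^\infty_1(\strip{\theta})$, apply \eqref{tra.e.est} to $e_nf$. Lemma
\ref{fc.l.basic} b) then yields the claim with $c=28\,CM^2K_X$.

b) For $f\in\calE(\theta)$, Plancherel's theorem gives
$\norm{L_{\mu_\omega}}\le\norm{m}_\infty\le\norm{f}_\infty$, and so
$\norm{f(A)}\le CM^2\norm{f}_\infty$. For general
$f\in H^\infty(\strip{\theta})$ we pass to $e_nf$ as before and obtain
$c=4\,CM^2$.
\end{proof}

\end{document}
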